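\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof that every $T_0$ connected first-countable space is a continuous open image of a connected metrizable space\footnote{Keywords: first-countable space, connected space, open map, supremum metric}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lemm}[teo]{Lemma}
\newtheorem{corr}[teo]{Corollary}

\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{nota}[teo]{Notation}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of Smolin's theorem that each $T_1$ connected first-countable space is the image of a connected metrizable space under a continuous open map. The proof needs only the axiom $T_0$.
\end{abstract}

\section{Introduction}

Tkachuk \cite{Tkach} asked whether a connected Tychonoff space $Z$ is the image of a connected metrizable space under a continuous map that is
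\begin{itemize}
    \item quotient, when $Z$ is sequential;
    \item hereditarily quotient, when $Z$ is Fr\'echet;
    \item open, when $Z$ is first-countable.
\end{itemize}

If the domain is allowed to be disconnected, all three statements are classical \cite[4.2.D]{Eng}; the last one goes back to Ponomarev \cite{Pon} and Hanai \cite{Han}. The first two questions were settled by Fedeli and Le Donne \cite{Fed}. Banakh, Vovk and W\'ojcik \cite{BVW} later represented every connected sequential space as a quotient of a connected complete metric space under a map with connected fibres.

The third question was answered by Smolin \cite{Smo}, for all $T_1$ spaces. He starts with an open map defined on a $\sigma$-discrete metrizable space and uses hedgehogs to weaken the topology of the domain to a connected one. He then shows that the new topology is collectionwise normal, perfectly normal and submetrizable, and weakens it again to regain metrizability.

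Here we write the required space down in one step and use no outside results. It consists of all bounded functions $u\colon Z\to[0,\infty)$ whose sublevel sets form a local base at some point $g(u)$ of $Z$, and it carries the supremum metric. The main observation is that $g$ maps the open ball of radius $r$ about $u$ exactly onto the set $\{x : u(x)<r\}$. This makes $g$ both continuous and open. The fibres of $g$ are convex, which gives connectedness.

Several ingredients come from earlier work. Representing a point by its local bases is the idea of Ponomarev's construction. The formula in Lemma~\ref{main_lemma}.1, which turns a local base into a real function, appears in \cite[Proposition 3.7]{BVW}. The use of the supremum metric is modelled on the Kuratowski embedding $z\mapsto d(z,\cdot)$ of a bounded metric space. The passage from connected fibres to a connected domain is standard \cite[6.1.28]{Eng} and is used in both \cite{BVW} and \cite{Smo}.

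\section{The proof}

Our terminology follows \cite{Eng}. In particular, the members of a local base are open.

\begin{nota}
For a bounded real function $u$ on a set $Z$ and a number $r>0$, we write
\begin{itemize}
    \item $\|u\| := \sup_{x\in Z}|u(x)|$;
    \item $[u<r] := \{x\in Z : u(x)<r\}$.
\end{itemize}
\end{nota}

\begin{deff}
Let $y$ be a point of a topological space $Z$. A \emph{gauge at $y$} is a bounded function $u\colon Z\to[0,\infty)$, not necessarily continuous, such that the sets $[u<r]$, $r>0$, form a local base at $y$. Note that then $u(y)=0$.
\end{deff}

\begin{lemm}\label{main_lemma}
Let $y$ be a point of a first-countable space $Z$.
\begin{enumerate}
    \item There is a gauge $w\colon Z\to[0,1]$ at $y$.
    \item The set of all gauges at $y$ is convex.
    \item Let $u$ be a gauge at any point of $Z$ and let $r>0$. Then $u(y)<r$ if and only if there is a gauge $v$ at $y$ with $\|u-v\|<r$.
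\end{enumerate}
\end{lemm}

\begin{proof}
(1) Take a local base $Z=U_0\supseteq U_1\supseteq\cdots$ at $y$ and put
\[
    w(x):=\inf\{2^{-n} : x\in U_n\}.
\]
Then $[w<r]=U_n$, where $n$ is the least index with $2^{-n}<r$. So the sets $[w<r]$ are precisely the sets $U_n$.

(2) Let $u,v$ be gauges at $y$, let $0<t<1$, and put $h:=tu+(1-t)v$. For every $r>0$ the set
\[
    [h<r]=\bigcup_{0<s<r}\bigl([tu<s]\cap[(1-t)v<r-s]\bigr)
\]
is an open neighbourhood of $y$ contained in $[u<r/t]$. Hence $h$ is a gauge at $y$.

(3) If such a $v$ exists, then $u(y)=u(y)-v(y)<r$. Conversely, suppose that $u(y)<r$. Choose $\delta$ with $u(y)<\delta<r$, take $w$ from (1), and put
\[
    v:=\max\{u-\delta,\ \delta w\}.
\]
Then $v\geq0$ and $u-\delta\leq v\leq u+\delta$, so $v$ is bounded and $\|u-v\|<r$. For every $s>0$ the set
\[
    [v<s]=[u<\delta+s]\cap[w<s/\delta]
\]
is an open neighbourhood of $y$ contained in $[w<s/\delta]$. Hence $v$ is a gauge at $y$.
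\end{proof}

\begin{teo}\label{main_theorem}
If $Z$ is a $T_0$ (in particular, a $T_1$) connected first-countable space, then there are a connected metric space $M$ and a continuous open surjection $g\colon M\to Z$.
\end{teo}

\begin{proof}
Let $M$ be the set of all gauges at all points of $Z$, with the metric $\|u-v\|$, and let $O_r(u)$ denote the open ball of radius $r$ about $u$ in $M$. Distinct points of a $T_0$ space cannot share a local base, so each $u\in M$ is a gauge at exactly one point, which we call $g(u)$. The map $g\colon M\to Z$ is onto by Lemma~\ref{main_lemma}.1, and Lemma~\ref{main_lemma}.3 says that
\[
    g[O_r(u)]=[u<r]\qquad\text{for all } u\in M \text{ and } r>0.
\]
The sets on the right are open, so $g$ is open. For a fixed $u$ they form a local base at $g(u)$, so $g$ is continuous at $u$.

Suppose that $M$ is the union of two disjoint nonempty open sets $A$ and $B$. The nonempty open sets $g[A]$ and $g[B]$ cover the connected space $Z$, so they have a common point $y$. Then the fibre $g^{-1}(y)$ meets both $A$ and $B$. But this fibre is connected, since by Lemma~\ref{main_lemma}.2 it is a convex subset of the normed space of bounded functions on $Z$. This contradiction shows that $M$ is connected.
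\end{proof}

Continuous open surjections preserve both connectedness and first countability, so the characterization in \cite{Smo} also extends to $T_0$ spaces.

\begin{corr}
Among $T_0$ spaces, the continuous open images of connected metrizable spaces are exactly the connected first-countable spaces.
\end{corr}

\begin{thebibliography}{9}

\bibitem{BVW} T.~Banakh, M.~Vovk, M.~R.~W\'ojcik, \emph{Connected economically metrizable spaces}, Fund. Math. 212 (2011), 145--173; arXiv:0901.0236.

\bibitem{Eng} R.~Engelking, \emph{General Topology}, Heldermann Verlag, Berlin, 1989.

\bibitem{Fed} A.~Fedeli, A.~Le Donne, \emph{On good connected preimages}, Topology Appl. 125 (2002), 489--496.

\bibitem{Han} S.~Hanai, \emph{On open mappings. II}, Proc. Japan Acad. 37 (1961), 233--238.

\bibitem{Pon} V.~I.~Ponomarev, \emph{Axioms of countability and continuous mappings}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 8 (1960), 127--134.

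\bibitem{Smo} V.~Smolin, \emph{Every $T_1$ connected first-countable space is a continuous open image of a connected metrizable space}, arXiv:2404.00580 (2024).

\bibitem{Tkach} V.~V.~Tkachuk, \emph{When do connected spaces have nice connected preimages?}, Proc. Amer. Math. Soc. 126 (1998), 3437--3446.

\end{thebibliography}

\end{document}
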